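\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerrep}{Theorem}
\newenvironment{thmrep}[1]{\renewcommand\theinnerrep{#1}\innerrep}{\endinnerrep}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\what}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\GL}{GL}

\title{The highest lowest zero without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that, among cuspidal automorphic $L$-functions of real archimedean type over all number fields, the Riemann zeta function has both the highest lowest zero and the largest gap between consecutive zeros. Every other $L$-function in this class, including every other Dedekind zeta function, has a zero with ordinate in each interval of length $28$. The statement about the lowest zero was previously known under the generalized Riemann hypothesis, and the sharp bound on gaps appears to be new even under that hypothesis. For arbitrary archimedean type, we obtain the same conclusion with intervals of length $65$.
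\end{abstract}

\maketitle

\section{Introduction}

Our aim is to bound two invariants of an $L$-function $L$ without assuming anything about the real parts of its non-trivial zeros $\beta+i\gamma$:
\begin{enumerate}
\item the \emph{height of its lowest zero} $h(L)$, which is the minimum of $|\gamma|$;
\item its \emph{largest gap} $\gap(L)$, which is the supremum of the lengths of the open intervals that contain no ordinate $\gamma$.
\end{enumerate}
Clearly $2h(L)\leq\gap(L)$. For the Riemann zeta function, $h(\zeta)=14.1347\ldots$

By a \emph{cuspidal $L$-function} we mean the standard $L$-function of a unitary cuspidal automorphic representation of $\GL_n$ over a number field, where $n\geq1$ and the field are arbitrary. It has \emph{real archimedean type} if the shifts $\mu_j$ in its gamma factors $\Gamma((s+\mu_j)/2)$ are all real. Examples include Dirichlet $L$-functions, Dedekind zeta functions, and the $L$-functions of holomorphic newforms.

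The highest lowest zero problem asks whether any $L$-function has a lowest zero higher than that of $\zeta$. Miller \cite{Miller} showed that the answer is no for real archimedean type over $\QQ$, provided that the generalized Riemann hypothesis (GRH) holds. We remove this assumption.

\begin{thmrep}{\ref{thm:lowest}}
Every cuspidal $L$-function $L\neq\zeta$ of real archimedean type satisfies
\[
h(L)<14<h(\zeta).
\]
\end{thmrep}

In fact, the interval need not be centered at the origin. This determines the largest gap that occurs anywhere in this class.

\begin{thmrep}{\ref{thm:gap}}
Every cuspidal $L$-function $L\neq\zeta$ of real archimedean type satisfies
\[
\gap(L)\leq 28<\gap(\zeta)=2h(\zeta)=28.269\ldots
\]
\end{thmrep}

Some restriction on the archimedean type seems necessary in both statements, since Bober et al.\ \cite{Bober} found numerically an $L$-function of degree $4$ with non-real shifts and $h(L)\approx14.496$. Without any restriction, we prove the following.

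\begin{thmrep}{\ref{thm:general}}
Every cuspidal $L$-function $L$ satisfies $\gap(L)\leq65$.
\end{thmrep}

We do not determine the supremum of $h$ or of $\gap$ in this generality, and the constant $65$ is larger than the one available under GRH. Table \ref{table:bounds} compares our bounds with the best earlier ones that we know of. None of our proofs uses the Ramanujan conjecture.

\begin{table}[ht]
\centering
\caption{Upper bounds that are uniform in the degree and the conductor. Daggers mark bounds that assume GRH. The bound from \cite{KRZ} concerns entire $L$-functions.}\label{table:bounds}
\begin{tabular}{|l|c|c|l|}
\hline
class & invariant & new bound & previous bound\\
\hline
real type, $L\neq\zeta$ & $h$ & $14$ & $14.1347\ldots^\dagger$ \cite{Miller}\\
Dedekind zeta functions, $L\neq\zeta$ & $h$ & $14$ & $60$ \cite{Neugebauer}\\
real type, $L\neq\zeta$ & $\gap$ & $28$ & $41.54^\dagger$ \cite{KRZ}\\
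arbitrary type & $\gap$ & $65$ & $41.54^\dagger$ \cite{KRZ}\\
\hline
\end{tabular}
\end{table}

\subsection*{Context}

Littlewood \cite{Littlewood} proved unconditionally that the gaps between the ordinates of the zeros of $\zeta$ tend to zero, and Siegel \cite{Siegel} proved an analogue for Dirichlet $L$-functions of large conductor. Hall and Hayman \cite{HallHayman} sharpened Littlewood's estimate, and a recent preprint of T.~Zhao extends both methods to general $L$-functions. These results are asymptotic, whereas the extremal values of $h$ and $\gap$ are to be found among $L$-functions of small analytic conductor. For Dedekind zeta functions, Hoffstein \cite{Hoffstein} found low zeros when the degree is large and Neugebauer \cite{Neugebauer} obtained a bound valid for all fields. Under GRH, Bober et al.\ \cite{Bober} proved that entire $L$-functions have gaps at most $45.3236$, which K\"uhn, Robles and Zaharescu \cite{KRZ} lowered to $41.54$.

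Like \cite{Miller,Bober,KRZ}, we exploit positivity in Weil's explicit formula \cite{Weil}, with test functions whose support is too small to detect any prime. To deal with zeros off the critical line, we divide the test function by $\cosh(x/2)$, a device that comes from the unconditional discriminant bounds of Odlyzko and Poitou \cite{Odlyzko,Poitou}. In that setting one needs a sign condition on the whole critical strip. Here the sign has to change, so we work on a half-strip and control what happens along its end.

Two test functions suffice. The first vanishes at the origin, which removes the conductor from the formula, and it handles intervals centered near the real axis. The second is a minorant of Selberg and handles all other intervals. Both are elementary, and the numerical inequalities below can be checked with a calculator.

\subsection*{Organization}

Sections \ref{sec:L} and \ref{sec:explicit} describe the class of $L$-functions and the form of the explicit formula that we use. Section \ref{sec:test} gives a criterion for the existence of a zero and introduces the two test functions. We treat the lowest zero in Section \ref{sec:lowest} and the largest gap in Section \ref{sec:gap}.

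\section{$L$-functions}\label{sec:L}

We write $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$. Only the following properties will be needed.

\begin{defn}\label{def:L}
An \emph{$L$-function} is a meromorphic function $L$ on the complex plane with these properties:
\begin{itemize}
\item $L(s)=\exp\left(\sum_{n\geq2}b_nn^{-s}\right)$ for $\re s>1$, where the series converges absolutely;
\item there are $q\geq1$, $d\geq1$ and complex numbers $\mu_1,\ldots,\mu_d$ with $\re\mu_j\geq-\frac12$ such that
\[
\xi(s)=(s(s-1))^r\,q^{s/2}\prod_{j=1}^d\Gamma_\RR(s+\mu_j)\,L(s)
\]
is entire of order $1$, where $r\geq0$ is the order of the pole of $L$ at $s=1$;
\item $|\xi(s)|=|\xi(1-\overline s)|$ for every $s$.
\end{itemize}
We say that $L$ is \emph{entire} if $r=0$.
\end{defn}

The \emph{non-trivial zeros} of $L$ are the zeros $\rho=\beta+i\gamma$ of $\xi$, counted with multiplicity. They satisfy $0\leq\beta\leq1$ and are permuted by $\rho\mapsto1-\overline\rho$.

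Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n$ over a number field $F$. By the work of Godement--Jacquet \cite{GJ} and Jacquet--Shalika \cite{JS}, its standard $L$-function is an entire $L$-function in the above sense, with $d=n[F:\QQ]$, unless $n=1$ and $\pi=|\cdot|^{it}$ for some $t\in\RR$ (see also \cite[Chapter 5]{IK}). In the exceptional case it equals $\zeta_F(s+it)$, which has real archimedean type only if $t=0$.

The Dedekind zeta function $\zeta_F$ satisfies Definition \ref{def:L} with $r=1$. If $F$ has $r_1$ real places and $r_2$ complex places, then $r_1+r_2$ of the shifts $\mu_j$ are equal to $0$ and the other $r_2$ are equal to $1$.

\section{The explicit formula}\label{sec:explicit}

Throughout the paper, we set
\[
\tau=\log2=0.693147\ldots\qquad\text{and}\qquad\omega=\frac\pi\tau=4.532360\ldots
\]
We call a smooth function $\varphi:[0,\tau]\to\RR$ \emph{admissible} if
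\[
\varphi'(0)=\varphi(\tau)=\varphi'(\tau)=\varphi''(\tau)=0.
\]
We extend it by zero to $[0,\infty)$ and define
\begin{align*}
\what\varphi(v)&=\int_0^\tau\varphi(x)\cos(vx)\,dx,\\
u_\varphi(v,y)&=\int_0^\tau\varphi(x)\cos(vx)\frac{\cosh(yx)}{\cosh(x/2)}\,dx,\\
W_\varphi(\mu)&=-\varphi(0)\log\pi+\int_0^\infty\left(\varphi(0)\frac{e^{-2x}}{x}-\varphi(x)\frac{\re e^{(1/2-\mu)x}}{\sinh(x)\cosh(x/2)}\right)dx.
\end{align*}
For an $L$-function $L$ and $c\in\RR$, let
\[
E_\varphi(L,c)=4r\,\what\varphi(c)+\varphi(0)\log q+\sum_{j=1}^dW_\varphi(\mu_j+ic).
\]

The next statement is a special case of Weil's formula \cite{Weil,Mestre}. We include a proof because the hypotheses and normalizations vary in the literature.

\begin{prop}\label{prop:explicit}
If $L$ is an $L$-function, $\varphi$ is admissible and $c\in\RR$, then
\[
2\sum_\rho u_\varphi\left(\gamma-c,\beta-\tfrac12\right)=E_\varphi(L,c),
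\]
where the sum runs over the non-trivial zeros of $L$.
\end{prop}

\begin{proof}
Let
\[
f(x)=\frac{\varphi(|x|)e^{-icx}}{\cosh(x/2)}\qquad\text{and}\qquad\Phi(s)=\int_\RR f(x)e^{(s-1/2)x}\,dx.
\]
The function $f$ is compactly supported, piecewise smooth and of class $C^2$, so $\Phi(s)=O(|s|^{-4})$ on the line $\re s=2$. For a function $A$ on this line, write
\[
I(A)=\frac1{2\pi i}\int_{\re s=2}\Phi(s)A(s)\,ds.
\]
Fourier inversion gives $I(e^{-(s-1/2)x})=f(x)$ for every $x\in\RR$. Consequently,
\begin{equation}\label{eq:inversion}
I(1)=\varphi(0),\qquad I(n^{-s})=0,\qquad I\left(\frac1{s-z}\right)=\int_0^\tau f(x)e^{(z-1/2)x}\,dx
\end{equation}
for every integer $n\geq2$ and every $z$ with $\re z\leq1$. We compute $2\re I(\xi'/\xi)$ in two ways.

By Hadamard's theorem,
\[
\frac{\xi'}{\xi}(s)=B+\sum_\rho\left(\frac1{s-\rho}+\frac1\rho\right),
\]
where $1/\rho$ is to be omitted if $\rho=0$. At a point of the critical line that is not a zero, both $\re\xi'/\xi$ and $\sum_\rho\re\frac1{s-\rho}$ vanish by symmetry. Hence $\re B=-\sum_\rho\re\frac1\rho$, and this series converges absolutely. On the line $\re s=2$, the term of a zero $\rho\neq0$ in Hadamard's formula has modulus at most $2|s|^2/|\rho|^2$. We may therefore integrate term by term, which gives
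\[
\re I(\xi'/\xi)=\sum_\rho\int_0^\tau\varphi(x)\cos((\gamma-c)x)\frac{e^{(\beta-1/2)x}}{\cosh(x/2)}\,dx.
\]
Averaging the terms of $\rho$ and $1-\overline\rho$ turns this into $\sum_\rho u_\varphi(\gamma-c,\beta-\frac12)$.

On the other hand, with $\psi=\Gamma'/\Gamma$, we have
\[
\frac{\xi'}{\xi}(s)=\frac rs+\frac r{s-1}+\frac{\log q}2+\frac12\sum_{j=1}^d\left(\psi\left(\frac{s+\mu_j}2\right)-\log\pi\right)-\sum_{n\geq2}\frac{b_n\log n}{n^s}.
\]
By \eqref{eq:inversion}, the first three terms contribute $4r\what\varphi(c)+\varphi(0)\log q$ to $2\re I(\xi'/\xi)$, and the last sum contributes nothing. For the remaining terms we use Gauss's formula
\[
\psi(z/2)=\int_0^\infty\left(\frac{e^{-2x}}x-\frac{e^{(1-z)x}}{\sinh x}\right)dx.
\]
The integrand has $L^1$ norm $O(|z|)$ for $\re z\geq1$, so Fubini's theorem applies and shows that the $j$-th term contributes $W_\varphi(\mu_j+ic)$.
\end{proof}

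\section{Test functions}\label{sec:test}

\subsection{The criterion}

All the zeros in this paper are produced by the following statement.

\begin{thm}\label{thm:criterion}
Let $T>0$ and let $\varphi$ be an admissible function such that
\begin{itemize}
\item $\what\varphi(v)\leq0$ for every $v\geq T$;
\item $\what\varphi(T)\leq-\frac18\int_0^\tau x^2|\varphi(x)|\,dx$.
\end{itemize}
If $L$ is an $L$-function and $E_\varphi(L,c)>0$, then $L$ has a non-trivial zero with $|\gamma-c|<T$.
\end{thm}

\begin{proof}
We claim that $u_\varphi\leq0$ on the half-strip $\{v\geq T,\ |y|\leq\frac12\}$. The function $u_\varphi$ is harmonic, because $\cos(vx)\cosh(yx)=\re\cos((v+iy)x)$. An integration by parts shows that it tends to zero uniformly in the half-strip as $v\to\infty$. By the maximum principle, it is enough to check the claim on the boundary.

On the two infinite sides, we have $u_\varphi(v,\pm\frac12)=\what\varphi(v)\leq0$. For $|y|\leq\frac12$, we also have
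\[
0\leq1-\frac{\cosh(yx)}{\cosh(x/2)}\leq1-\frac1{\cosh(x/2)}\leq\frac{x^2}8,
\]
and hence
\[
u_\varphi(T,y)\leq\what\varphi(T)+\frac18\int_0^\tau x^2|\varphi(x)|\,dx\leq0.
\]
This proves the claim.

Since $u_\varphi$ is even in $v$, each zero with $|\gamma-c|\geq T$ makes a non-positive contribution to the sum in Proposition \ref{prop:explicit}. That sum is positive, so there is some other zero.
\end{proof}

\subsection{Two test functions}

For $x\in[0,\tau]$, let
\[
\varphi_1(x)=-\sin^3(\omega x)\qquad\text{and}\qquad\varphi_2(x)=1-\frac x\tau+\frac{\sin(2\omega x)}{2\pi}.
\]
Both functions are admissible. Since $\varphi_2'(x)=-\frac2\tau\sin^2(\omega x)$, the second one decreases from $1$ to $0$. Neither is new. Up to normalization, $\what\varphi_1$ is one of the extremal functions for the generalized Logan problem studied in \cite{GIT}, and $\what\varphi_2$ is Selberg's minorant of the interval $[-2\omega,2\omega]$ (see \cite{Vaaler}). Selberg's minorants were applied to gaps between zeros under GRH in \cite{Bober}.

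From $4\sin^3\theta=3\sin\theta-\sin3\theta$, we get
\begin{equation}\label{eq:hat1}
\what\varphi_1(v)=-\frac{6\omega^3(1+\cos\tau v)}{(v^2-\omega^2)(v^2-9\omega^2)}.
\end{equation}
For the second function, integration by parts gives
\begin{equation}\label{eq:laplace}
\int_0^\tau\varphi_2(x)e^{-wx}\,dx=\frac1w-R(w),\qquad\text{where}\quad R(w)=\frac{4\omega^2(1-e^{-\tau w})}{\tau w^2(w^2+4\omega^2)}.
\end{equation}
Taking the real part at $w=iv$, we obtain
\begin{equation}\label{eq:hat2}
\what\varphi_2(v)=-\frac{4\omega^2(1-\cos\tau v)}{\tau v^2(v^2-4\omega^2)}.
\end{equation}
We will also need the moments
\begin{equation}\label{eq:moments}
\begin{gathered}
\int_0^\tau\varphi_2(x)\,dx=\frac\tau2<0.3466,\qquad\int_0^\tau x\varphi_2(x)\,dx=\tau^2\left(\frac16-\frac1{4\pi^2}\right)<0.068,\\
\int_0^\tau x^2\varphi_2(x)\,dx=\tau^3\left(\frac1{12}-\frac1{4\pi^2}\right)<0.02.
\end{gathered}
\end{equation}

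\begin{lem}\label{lem:radii}
The hypotheses of Theorem \ref{thm:criterion} hold for $\varphi_1$ with $T=14$ and for $\varphi_2$ with $T=9.46$.
\end{lem}

\begin{proof}
We have $3\omega<13.6$ and $2\omega<9.07$, so the first hypothesis follows from \eqref{eq:hat1} and \eqref{eq:hat2}. The same formulas give
\[
\what\varphi_1(14)<-0.011\qquad\text{and}\qquad\what\varphi_2(9.46)<-0.006.
\]
The second hypothesis follows, because
\[
\frac18\int_0^\tau x^2|\varphi_1(x)|\,dx\leq\frac18\int_0^\tau x^2\sin^2(\omega x)\,dx=\frac{\tau^3}8\left(\frac16-\frac1{4\pi^2}\right)<0.006
\]
and $\frac18\int_0^\tau x^2\varphi_2(x)\,dx<0.0025$.
\end{proof}

\section{The lowest zero}\label{sec:lowest}

Since $\varphi_1(0)=0$, the conductor does not appear in $E_{\varphi_1}$. To write out what is left, set
\[
k_a(x)=\frac{e^{(1/2-a)x}}{\sinh(x)\cosh(x/2)}=\frac{2e^{-(1/2+a)x}}{(1-e^{-2x})\cosh(x/2)}.
\]
For $a\geq-\frac12$, this function is positive and strictly decreasing on $(0,\infty)$. If $\mu_j=a_j+it_j$, then
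\begin{equation}\label{eq:E1}
E_{\varphi_1}(L,c)=\int_0^\tau\sin^3(\omega x)\left(\sum_{j=1}^dk_{a_j}(x)\cos((t_j+c)x)-4r\cos(cx)\right)dx.
\end{equation}
A reflection determines the sign of such integrals.

\begin{lem}\label{lem:reflection}
Let $k$ be a non-negative, strictly decreasing function on $(0,\tau]$ with $k(x)=O(1/x)$. If $|t|\leq\omega$, then
\[
\int_0^\tau\sin^3(\omega x)\,k(x)\cos(tx)\,dx>0.
\]
\end{lem}

\begin{proof}
We have $\cos(tx)\geq\cos(\omega x)$ on $[0,\tau]$, so we may assume that $t=\omega$. The substitution $x\mapsto\tau-x$ preserves $\sin(\omega x)$ and changes the sign of $\cos(\omega x)$. The integral is therefore equal to
\[
\int_0^{\tau/2}\sin^3(\omega x)\cos(\omega x)\bigl(k(x)-k(\tau-x)\bigr)\,dx>0.\qedhere
\]
\end{proof}

\subsection{Entire $L$-functions}

When $r=0$, the lemma applies to each term of \eqref{eq:E1} separately.

\begin{prop}\label{prop:near}
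Let $L$ be an entire $L$-function and let $c\in\RR$. If $|\im\mu_j+c|\leq\omega$ for every $j$, then $L$ has a non-trivial zero with $|\gamma-c|<14$.
\end{prop}

\begin{proof}
Equation \eqref{eq:E1} and Lemma \ref{lem:reflection} give $E_{\varphi_1}(L,c)>0$. We conclude by Theorem \ref{thm:criterion} and Lemma \ref{lem:radii}.
\end{proof}

\subsection{Dedekind zeta functions}

It is not known whether $\zeta_F/\zeta$ is always entire, so the pole needs a separate argument. From degree $3$ onwards, the gamma factors outweigh it.

\begin{prop}\label{prop:dedekind}
If $F\neq\QQ$ is a number field and $|c|\leq\omega$, then $\zeta_F$ has a non-trivial zero with $|\gamma-c|<14$.
\end{prop}

\begin{proof}
If $F$ is quadratic, then $\zeta_F$ is the product of $\zeta$ and an entire Dirichlet $L$-function, to which Proposition \ref{prop:near} applies.

Suppose that $[F:\QQ]=r_1+2r_2\geq3$. By \eqref{eq:E1}, we have
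\[
E_{\varphi_1}(\zeta_F,c)=\int_0^\tau\sin^3(\omega x)\,k(x)\cos(cx)\,dx,\qquad\text{where}\quad k=(r_1+r_2)k_0+r_2k_1-4.
\]
The function $k$ is strictly decreasing. Since $k_0(\tau)=16/9$ and $k_1(\tau)=8/9$, we have
\[
k(\tau)=\frac{16r_1+24r_2}9-4\geq\frac43(r_1+2r_2)-4\geq0.
\]
Lemma \ref{lem:reflection} shows that $E_{\varphi_1}(\zeta_F,c)>0$, and Theorem \ref{thm:criterion} applies again.
\end{proof}

\begin{thm}\label{thm:lowest}
Every cuspidal $L$-function $L\neq\zeta$ of real archimedean type satisfies
\[
h(L)<14<h(\zeta).
\]
\end{thm}

\begin{proof}
Either $L$ is entire or $L=\zeta_F$ for some $F\neq\QQ$. Take $c=0$ in Proposition \ref{prop:near} in the first case and in Proposition \ref{prop:dedekind} in the second.
\end{proof}

\begin{rem}
It follows that a product of cuspidal $L$-functions of real archimedean type satisfies $h(L)\leq h(\zeta)$, with equality exactly for the powers of $\zeta$.
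\end{rem}

\begin{rem}
Proposition \ref{prop:near} also shows that an entire $L$-function whose lowest zero is higher than that of $\zeta$ must have a shift with $|\im\mu_j|>\omega>4.53$.
\end{rem}

\section{The largest gap}\label{sec:gap}

\subsection{The archimedean term}

The remaining intervals are handled with $\varphi_2$. As $\varphi_2(0)=1$, the conductor makes a non-negative contribution to $E_{\varphi_2}$, and we only need lower bounds for $W_{\varphi_2}$.

\begin{lem}\label{lem:far}
If $\re\mu\geq-\frac12$ and $|\im\mu|\geq2\omega$, then
\[
W_{\varphi_2}(\mu)>\log\frac{|\im\mu|}{2\omega}.
\]
\end{lem}

\begin{proof}
Since $W_{\varphi_2}(\overline\mu)=W_{\varphi_2}(\mu)$, we may assume that $t=\im\mu\geq2\omega$. Put $w=\mu-\frac12$, so that $\re w\geq-1$, and consider the entire function
\[
U(w)=\int_0^\infty\frac{e^{-x}-\varphi_2(x)e^{-wx}}x\,dx.
\]
Using $\int_0^\infty(e^{-x}-e^{-2x})\,\frac{dx}x=\log2$, we can write
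\[
W_{\varphi_2}(\mu)=\re U(w)-\log2\pi+\int_0^\tau\varphi_2(x)\re(e^{-wx})\left(\frac1x-\frac1{\sinh(x)\cosh(x/2)}\right)dx.
\]
The inequalities $x/\sinh x\geq1-x^2/6$ and $1/\cosh(x/2)\geq1-x^2/8$ show that the last factor lies between $0$ and $7x/24$ on $(0,\tau]$. Moreover, $|e^{-wx}|\leq2$ there. By \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:WU}
W_{\varphi_2}(\mu)\geq\re U(w)-\log2\pi-0.04.
\end{equation}

We next compare $U$ with the logarithm. For $\re z>0$, we have
\[
U(z)-\log z=\int_0^\infty\frac{1-\varphi_2(x)}xe^{-zx}\,dx,
\]
which tends to zero as $\re z\to\infty$. By \eqref{eq:laplace}, the derivative of $U(z)-\log z$ is $-R(z)$ throughout the upper half-plane. Integrating along a horizontal ray gives
\[
|U(w)-\log w|\leq\int_{-1}^\infty|R(a+it)|\,da.
\]
Let $z=a+it$. Then $|z|^2\geq a^2+4\omega^2$ and $\tau|z+2i\omega|\geq4\pi$. Since $e^{2i\omega\tau}=1$, we also have
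\[
\left|\frac{1-e^{-\tau z}}{z-2i\omega}\right|=\left|\int_0^\tau e^{-(z-2i\omega)x}\,dx\right|\leq\int_0^\tau e^{-ax}\,dx.
\]
The last integral is at most $1$ if $-1\leq a\leq0$, and at most $\min(\tau,1/a)$ if $a>0$. Splitting the range at $0$ and $1/\tau$, we find
\begin{align*}
\int_{-1}^\infty|R(a+it)|\,da&\leq\frac1{4\pi}\left(1+1+\int_{1/\tau}^\infty\frac{4\omega^2\,da}{a(a^2+4\omega^2)}\right)\\
&=\frac1{4\pi}\left(2+\frac12\log(1+4\pi^2)\right)<0.31.
\end{align*}
Together with \eqref{eq:WU}, this yields
\[
W_{\varphi_2}(\mu)>\log\frac t{2\pi}-0.35=\log\frac t{2\omega}-\log\tau-0.35.
\]
The lemma follows because $-\log\tau=0.3665\ldots$
\end{proof}

\begin{lem}\label{lem:everywhere}
If $\re\mu\geq-\frac12$, then $W_{\varphi_2}(\mu)>-1.67$.
\end{lem}

\begin{proof}
We use $\varphi_2\geq0$, $\re e^{(1/2-\mu)x}\leq e^x$ and $\sinh(x)\cosh(x/2)\geq x$. If $C=0.57721\ldots$ denotes Euler's constant, these give
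\begin{align*}
W_{\varphi_2}(\mu)&\geq-\log\pi+\int_0^\infty\frac{e^{-2x}-\varphi_2(x)e^x}x\,dx\\
&=-\log(2\pi\tau)-C+\int_0^\tau\frac{1-\varphi_2(x)}x\,dx-\int_0^\tau\varphi_2(x)\frac{e^x-1}x\,dx.
\end{align*}
We have $\log(2\pi\tau)+C<2.049$. The first integral on the last line is equal to $1-\operatorname{Si}(2\pi)/(2\pi)$, where $\operatorname{Si}(2\pi)=\int_0^{2\pi}\frac{\sin x}x\,dx=1.4181\ldots$, so it exceeds $0.774$. By convexity, $(e^x-1)/x\leq1+0.64x$ on $(0,\tau]$. The second integral is therefore less than $0.391$ by \eqref{eq:moments}. Altogether, $W_{\varphi_2}(\mu)>-1.666$.
\end{proof}

\subsection{Real archimedean type}

Lemma \ref{lem:far} leaves enough room to absorb a simple pole.

\begin{prop}\label{prop:far}
Let $L$ be an $L$-function with real shifts $\mu_j$ and $r\leq1$. If $|c|\geq2\omega$, then $L$ has a non-trivial zero with $|\gamma-c|<9.46$.
\end{prop}

\begin{proof}
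Write $|c|=2\omega+v$ with $v\geq0$. We have $1-\cos\tau c=1-\cos\tau v\leq\tau^2v^2/2$ and $c^2-4\omega^2\geq4\omega v$. Hence \eqref{eq:hat2} gives
\[
0\leq-4\what\varphi_2(c)\leq\frac{2\omega\tau v}{c^2}\leq\frac v{|c|}=1-\frac{2\omega}{|c|}\leq\log\frac{|c|}{2\omega}.
\]
By Lemma \ref{lem:far}, it follows that
\[
E_{\varphi_2}(L,c)>\log q+(d-r)\log\frac{|c|}{2\omega}\geq0.
\]
We conclude by Theorem \ref{thm:criterion} and Lemma \ref{lem:radii}.
\end{proof}

The two test functions now cover every interval of length $28$.

\begin{thm}\label{thm:gap}
Every cuspidal $L$-function $L\neq\zeta$ of real archimedean type satisfies
\[
\gap(L)\leq 28<\gap(\zeta)=2h(\zeta)=28.269\ldots
\]
\end{thm}

\begin{proof}
Let $c\in\RR$. We show that $(c-14,c+14)$ contains the ordinate of a non-trivial zero of $L$. If $|c|\leq\omega$, this is Proposition \ref{prop:near} or Proposition \ref{prop:dedekind}. If $|c|>\omega$, let $c'=c+\omega c/|c|$. Then $|c'|>2\omega$, so Proposition \ref{prop:far} provides a zero with
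\[
|\gamma-c|\leq|\gamma-c'|+\omega<9.46+\omega<14.
\]

The argument for $|c|>\omega$ also applies to $\zeta$. Thus any open interval of length at least $28$ that is free of ordinates of $\zeta$ contains the origin, and so lies in $(-h(\zeta),h(\zeta))$. This proves that $\gap(\zeta)=2h(\zeta)$.
\end{proof}

\subsection{Arbitrary archimedean type}

When the shifts are not real, some of the terms $W_{\varphi_2}(\mu_j+ic)$ may be negative. We get around this by summing over three values of $c$, spaced widely enough that each shift is unfavorable for at most one of them.

\begin{thm}\label{thm:general}
Every cuspidal $L$-function $L$ satisfies $\gap(L)\leq65$.
\end{thm}

\begin{proof}
If $L$ is not entire, then it is a vertical translate of a Dedekind zeta function and Theorem \ref{thm:gap} gives a better bound. We therefore assume that $r=0$.

We claim that
\begin{equation}\label{eq:three}
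W_{\varphi_2}(\mu-23i)+W_{\varphi_2}(\mu)+W_{\varphi_2}(\mu+23i)>0
\end{equation}
whenever $\re\mu\geq-\frac12$. Let $t=\im\mu$. Since $23>4\omega$, at most one of the numbers $|t-23|$, $|t|$ and $|t+23|$ is less than $2\omega$. If none of them is, then \eqref{eq:three} follows from Lemma \ref{lem:far}. If one of them is, then the product of the other two is at least
\[
\min\bigl\{23^2-4\omega^2,\ (23-2\omega)(46-2\omega)\bigr\}=23^2-4\omega^2.
\]
By Lemmas \ref{lem:far} and \ref{lem:everywhere}, the left-hand side of \eqref{eq:three} is then larger than
\[
\log\frac{23^2-4\omega^2}{4\omega^2}-1.67>1.69-1.67>0.
\]
This proves the claim.

Let $c\in\RR$. Summing \eqref{eq:three} over $\mu=\mu_j+ic$ and using $q\geq1$, we get
\[
E_{\varphi_2}(L,c-23)+E_{\varphi_2}(L,c)+E_{\varphi_2}(L,c+23)>0.
\]
One of the three terms is positive. By Theorem \ref{thm:criterion} and Lemma \ref{lem:radii}, the function $L$ has a non-trivial zero with $|\gamma-c|<23+9.46<65/2$.
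\end{proof}

\begin{rem}
Automorphy was used only to verify Definition \ref{def:L}. The bound $\gap(L)\leq65$ thus holds for every entire $L$-function in that sense, and the bounds $h(L)<14$ and $\gap(L)\leq28$ hold for all those whose shifts are real.
\end{rem}

\end{document}
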